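\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}

\title{Nonconvex-Nonconcave Min-Max Optimization in Time\\
Linear in the Number of Proximal Stationary Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding an approximate stationary point of a smooth nonconvex-nonconcave min-max problem takes exponentially many gradient queries in the worst case. Efficient methods therefore assume an inequality that replaces convexity, such as the weak Minty condition. We show that a count of stationary points can replace such inequalities. Let $N$ be the average number of stationary points of the objective after a random proximal term is added. For every objective with a Lipschitz Hessian on the $d$-dimensional cube, a first-order method finds an $\epsilon$-stationary point in expected time $\poly(d,1/\epsilon)\cdot N$, without knowing $N$. Convex-concave problems have $N=1$. We prove that $N$ is polynomial for objectives that are nonconvex along a bounded number of unknown directions, for confining polynomials in a bounded number of quadratics, and for Gaussian random objectives with linearly many directions of wrong curvature. The result extends to weak Minty problems with an arbitrary parameter, to stochastic oracles, and to general variational inequalities, for which the linear dependence on $N$ is optimal.
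\end{abstract}

\section{Introduction}

Zero-sum games, robust optimization and adversarial learning all lead to problems of the form
\begin{equation}\label{eq:P}
\min_{x}\max_{y} f(x,y).
\end{equation}
In many applications $x$ and $y$ are high-dimensional, and $f$ is neither convex in $x$ nor concave in $y$. A global solution is then out of reach, and the usual goal is an approximate stationary point.

Even this goal is intractable in general. Daskalakis et al.\ (2021) proved hardness under joint constraints. Bernasconi et al.\ (2026) showed that exponentially many gradient queries are needed when each player is constrained to a cube. Positive results must therefore use some structure of $f$.

Diakonikolas, Daskalakis and Jordan (2021) identified one such structure, the weak Minty variational inequality (weak \textsc{mvi}). It says that the descent-ascent direction points toward a fixed solution, up to an error controlled by a parameter $\rho$. They solved $L$-smooth problems with $\rho<1/(4L)$, and asked how far structural assumptions can be relaxed without losing tractability. Later work has enlarged the range to $\rho<2/L$. The reason for convergence has remained the same: each iteration brings the method closer to a distinguished solution. Problems without such a solution are not covered, however simple they are in other respects.

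\paragraph{Our contributions.}
We give a bound that holds for all sufficiently smooth objectives and makes no assumption on where the gradient points. Add a proximal term to $f$, with a random center and random weights, and let $N$ be the expected number of stationary points of the resulting problem (Definition~\ref{def:N}). Our main result, Theorem~\ref{thm:main}, states that an $\epsilon$-stationary point of $f$ can be found with
\[
\poly(d,M,1/\epsilon)\cdot N
\]
gradient evaluations and arithmetic operations in expectation. Here $M$ bounds the first three derivatives of $f$. No bound on the conditioning of the stationary points is needed. Thus a family of smooth min-max problems can be hard only if its proximal subproblems have superpolynomially many stationary points.

This turns tools for counting into tools for proving running times. We use the area formula, B\'ezout's theorem and a Kac--Rice computation to obtain three classes of nonconvex-nonconcave problems that the same method solves in polynomial time (Propositions~\ref{prop:low}--\ref{prop:random}). Under the weak \textsc{mvi} condition with any $\rho$, it suffices to count for step sizes up to any $\tau>\rho/2$ (Theorem~\ref{thm:wmvi}). The known range $\rho<2/L$ is the range in which Lipschitz continuity alone forces this count to be one. Finally, we treat general operators (Theorem~\ref{thm:op}), show that for them the exponent of $N$ cannot be lowered (Theorem~\ref{thm:lower}), and allow stochastic oracles (Theorem~\ref{thm:stoch}).

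\subsection{Further Related Work}

\begin{table}[t]
\centering
\caption{Number of gradient evaluations needed to find an $\epsilon$-stationary point. Only the dependence on $d$, $\epsilon$ and $N$ is shown, and $\rho$ is normalized as in \eqref{eq:wmvi}. The last row requires a Lipschitz Hessian, and the other upper bounds do not.}
\label{tab}
\begin{tabular}{|l|l|l|}\hline
\textbf{Paper} & \textbf{Structure} & \textbf{Evaluations}\\\hline
Diakonikolas et al.\ (2021) & weak \textsc{mvi}, $\rho<1/(4L)$ & $O(\epsilon^{-2})$\\
Pethick et al.\ (2022) & weak \textsc{mvi}, $\rho<1/L$ & $O(\epsilon^{-2})$\\
Alacaoglu et al.\ (2024) & weak \textsc{mvi}, $\rho<2/L$ & $\widetilde O(\epsilon^{-2})$\\
Anagnostides et al.\ (2025) & \textsc{mvi} & $\poly(d,\log(1/\epsilon))$\\
Bernasconi et al.\ (2026) & none & exponential lower bound\\\hline
\textbf{This paper} & none & $\poly(d,1/\epsilon)\cdot N$\\\hline
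\end{tabular}
\end{table}

Table~\ref{tab} lists the closest guarantees. Vyas and Bullins (2026) study weak \textsc{mvi} conditions in $\ell_p$ norms. Anagnostides et al.\ (2026) obtain tractability without a Minty condition from the geometry of the feasible set. In the absence of structure, standard gradient dynamics can be trapped by cycles (Hsieh et al., 2021). The path-following method of Daskalakis et al.\ (2023) converges under regularity assumptions, but has no polynomial bound.

Our algorithm is classical. It is the simplicial homotopy method of Merrill (1972) and Eaves and Saigal (1972), which descends from Scarf (1967); see Allgower and Georg (1990). We start it at a random point, as in the probability-one homotopies of Chow et al.\ (1978). Our contribution is the analysis. The closest analysis we know is that of Renegar (1988), who bounds the expected number of pivots per unit length of the path. That length can be exponential, and it is the quantity that we need to control.

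Averaging over homotopy paths by integral geometry was developed for complex polynomial systems by Shub and Smale (1994) and Beltr\'an and Pardo (2011). Adding up the probabilities of individual pivots is familiar from analyses of the simplex method (Spielman and Teng, 2004). We apply these ideas to a fixed, black-box, real objective. The new step is to compare the probability of a pivot with the local density of stationary points (Lemmas~\ref{lem:det} and~\ref{lem:facet}).

In statistical physics, the expected number of equilibria is a standard measure of the complexity of a random landscape (Fyodorov and Khoruzhenko, 2016). Algorithmic conclusions have been drawn for particular models from stronger properties, such as control of all approximate critical points (Huang and Sellke, 2023). Theorem~\ref{thm:main} needs only expected counts of exact stationary points.

\section{Notation and Preliminaries}

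We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm. Let $u=(x,y)\in\R^{d_1}\times\R^{d_2}$ and $d=d_1+d_2$. We study \eqref{eq:P} on $U=[0,1]^d$. The projection onto $U$ is $\Pi$, and the normal cone of $U$ at $u$ is $\cN(u)$. We assume $\epsilon\le1$, and we count exact arithmetic operations on real numbers.

\subsection{Variational Inequalities and Proximal Multiplicity}

Let $J=\diag(I_{d_1},-I_{d_2})$ and $F=J\nabla f$. We assume that, for a known $M\ge1$ and all $u,u'\in U$,
\begin{equation}\label{eq:A}\tag{A}
\|F(u)\|\le M,\qquad \|DF(u)\|\le M,\qquad \|DF(u)-DF(u')\|\le M\|u-u'\|.
\end{equation}
A point $u\in U$ is \emph{$\epsilon$-stationary} if some $v\in F(u)+\cN(u)$ has $\|v\|\le\epsilon$. It is \emph{stationary} if $0\in F(u)+\cN(u)$, that is, if it solves the Stampacchia variational inequality.

We call the problem \emph{confining} if $F_i(u)\le0$ whenever $u_i=0$ and $F_i(u)\ge0$ whenever $u_i=1$. Adding a normal vector to $F(u)$ then cannot decrease its norm, so every $\epsilon$-stationary point satisfies $\|F(u)\|\le\epsilon$. After rescaling, our results therefore also apply to unconstrained problems that are confining on some cube.

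For a step size $t\ge0$, an imbalance $s\in(-1,1)$ and an anchor $w=(w_x,w_y)$, define the proximal subproblem on $U$ with objective
\[
t f(x,y)+\tfrac12\|x-w_x\|^2-\tfrac12\|y-w_y\|^2+\tfrac s2\|u\|^2 .
\]
The last term makes the regularization weights of the two players $1+s$ and $1-s$. Let $n(t,s,w)$ be the number of stationary points of this subproblem. These are the solutions $u\in U$ of
\begin{equation}\label{eq:prox}
w\in u+tF(u)+sJu+\cN(u).
\end{equation}

\begin{definition}[Proximal multiplicity]\label{def:N}
Let $\tau>0$, let $Q=c+[-r,r]^d$ with $0<r\le\frac12$, and let $0<\theta\le r/(4d)$. Set
\[
N(\tau,\theta,Q)=\E\, n(t,s,w),
\]
where $t,s,w$ are independent and uniform on $[0,\tau]$, $[-\theta,\theta]$ and $Q$. We abbreviate
\[
N_\epsilon=N\big(\sqrt d/\epsilon,\ 1/(16d),\ [\tfrac14,\tfrac34]^d\big).
\]
\end{definition}

By Brouwer's theorem, $N\ge1$. To compute with $N$, we use the normal map (Robinson, 1992)
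\[
\Phi_{t,s}(z)=z+tF(\Pi z)+sJ\,\Pi z,\qquad z\in\R^d.
\]
We have $z\in u+\cN(u)$ exactly when $u=\Pi z$. Hence $\Pi$ is a bijection from $\Phi_{t,s}^{-1}(w)$ to the solutions of \eqref{eq:prox}.

The \emph{area formula} states that $\int\#(\Omega\cap T^{-1}(w))\,dw=\int_\Omega|\det DT|$ for every locally Lipschitz $T:\R^k\to\R^k$ and measurable $\Omega$ (Evans and Gariepy, 1992). It gives
\begin{equation}\label{eq:area}
N(\tau,\theta,Q)=\frac1{\vol Q}\,\E_{t,s}\int_{\R^d}\mathbf 1\{\Phi_{t,s}(z)\in Q\}\,|\det D\Phi_{t,s}(z)|\,dz .
\end{equation}
Suppose that no coordinate of $z$ is $0$ or $1$, and let $S=\{i:0<z_i<1\}$. Then $D\Phi_{t,s}(z)$ is block triangular, and
\begin{equation}\label{eq:block}
\det D\Phi_{t,s}(z)=\det\big(I+tDF(\Pi z)+sJ\big)_{SS}.
\end{equation}
The subscript denotes a principal submatrix, and an empty determinant equals one.

\subsection{Example Settings with Small Multiplicity}

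If $f$ is convex-concave, the operator in \eqref{eq:prox} is strongly monotone, so $N=1$. The same holds for any $f$ when $F$ is $L$-Lipschitz and $\tau L+\theta<1$. We now give three settings with no such monotonicity.

The first consists of convex-concave problems with an arbitrary smooth perturbation along $k$ directions. The algorithm is told neither the directions nor the decomposition.

\begin{proposition}\label{prop:low}
Let $f(u)=f_0(u)+\varphi(Wu)$, where $f_0$ is smooth and convex-concave, $W\in\R^{k\times d}$ has orthonormal rows, and $\nabla\varphi$ is $M$-Lipschitz with $\|\nabla\varphi\|\le M$. Then $N_\epsilon\le(24d^2M^2/\epsilon^2)^k$.
\end{proposition}
\begin{proof}
Let $\tau=\sqrt d/\epsilon$ and fix $t,s$. The operator $\Psi(u)=u+tJ\nabla f_0(u)+sJu+\cN(u)$ is maximal monotone and $\frac12$-strongly monotone. Thus $\Psi^{-1}:\R^d\to U$ is $2$-Lipschitz.

The matrix $E=JW^\top$ has orthonormal columns. Write $w=w'+Ea$, with $w'$ orthogonal to them. If $u$ solves \eqref{eq:prox} and $\zeta=a-t\nabla\varphi(Wu)$, then $u=\Psi^{-1}(w'+E\zeta)$. So $\zeta$ determines $u$, and
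\[
a=\zeta+t\nabla\varphi\big(W\Psi^{-1}(w'+E\zeta)\big).
\]
The right-hand side is $(1+2\tau M)$-Lipschitz in $\zeta\in\R^k$. For $w\in Q=[\frac14,\frac34]^d$ we have $\|\zeta\|\le\sqrt d+\tau M$. By the area formula, for each $w'$ the integral of $n$ over $\{a:w\in Q\}$ is at most
\[
(1+2\tau M)^k(2\sqrt d+2\tau M)^k\le(12dM^2/\epsilon^2)^k.
\]
The vector $w'$ ranges over a projection of $Q$. This is a $(d-k)$-dimensional zonotope generated by $d$ segments of length at most $\frac12$, so its volume is at most $\binom dk2^{k-d}$. Integrating over $w'$ and dividing by $\vol Q=2^{-d}$ proves the claim.
\end{proof}

In the other two settings, the curvature can have the wrong sign in linearly many directions. Both are confining. For a confining problem with $w\in[\frac14,\frac34]^d$ and $|s|\le\frac1{16}$, the inclusion \eqref{eq:prox} has no solution on the boundary of $U$. Indeed, the $i$th coordinate of its right-hand side is at most $0$ if $u_i=0$, and at least $\frac{15}{16}$ if $u_i=1$. It therefore suffices to count the solutions of
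\begin{equation}\label{eq:T}
T(u):=u+tF(u)+sJu=w .
\end{equation}

\begin{proposition}\label{prop:quad}
Let $f=q_0+\varphi(q_1,\dots,q_k)$ be confining, where each $q_i$ is a polynomial of degree at most two and $\varphi$ is a polynomial of degree $m\ge1$. Then $N_\epsilon\le(2dm)^k$.
\end{proposition}
\begin{proof}
Put $\zeta(u)=\nabla\varphi(q_1(u),\dots,q_k(u))$. Equation \eqref{eq:T} reads $A(\zeta(u))\,u=b(\zeta(u))$, where $b$ is affine and
\[
A(\zeta)=J\Big(J+t\nabla^2q_0+t\sum_i\zeta_i\nabla^2q_i+sI\Big).
\]
For fixed $t$ and all but finitely many $s$, the polynomial $\det A(\zeta(u))$ is not identically zero. Its zero set, and the image of that set under $T$, are then null. Together with Sard's theorem, this shows that for almost every $w$ both $A(\zeta(u))$ and $DT(u)$ are invertible at every real solution.

By Cramer's rule, $A(\zeta)^{-1}b(\zeta)$ is a vector of polynomials of degree at most $d$, divided by $\det A(\zeta)$. Substitute it for $u$ in $\zeta=\zeta(u)$ and multiply by $(\det A(\zeta))^{2(m-1)}$. This gives $k$ polynomial equations in $\zeta$ of degree at most $2dm$. Distinct solutions $u$ yield distinct roots. These roots are isolated in $\mathbb C^k$, since nearby roots would give nearby complex solutions of \eqref{eq:T}, while $DT(u)$ is invertible. By B\'ezout's theorem there are at most $(2dm)^k$ isolated roots.
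\end{proof}

For example, $q_0(x,y)+\|x\|^4-\|y\|^4$ is confining on a sufficiently large cube centered at the origin. It has multiplicity at most $16d^2$ for every quadratic $q_0$, however indefinite.

The last setting is random. Let $d_1=d_2$, and let $g$ be the centered Gaussian field on $\R^d$ with covariance $\E\, g(u)g(u')=d^{-1}e^{-\|u-u'\|^2/2}$. Fix $\mu>0$ and consider
\[
f^\mu(x,y)=\tfrac\mu2\big(\|x\|^2-\|y\|^2\big)+g(x,y).
\]
If $\mu<\sqrt2$, the semicircle law shows that at any fixed point, with high probability, each player has $\Omega(d)$ directions of wrong curvature. Define $\Sigma(\mu)=0$ for $\mu\ge1$ and $\Sigma(\mu)=\frac12(\mu^2-1)-\log\mu$ for $\mu<1$.

\begin{proposition}\label{prop:random}
Let $f(u)=f^\mu(2d\,u-d\mathbf 1)$, so that $U$ corresponds to $[-d,d]^d$. There is an event $\mathcal E$, whose probability tends to one as $d\to\infty$, on which $f$ is confining and satisfies \eqref{eq:A} with $M=d^4$. Moreover,
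\[
\E[\mathbf 1_{\mathcal E}N_\epsilon]\le4\sqrt{1+3/\mu^2}\;d^{3/2}e^{d\Sigma(\mu)}.
\]
\end{proposition}
\begin{proof}
The directional derivatives of $g$ of orders one to three are Gaussian processes on $[-d,d]^d\times\mathbb S^{d-1}$. Their standard deviations are $O(d^{-1/2})$, and their canonical metrics are $O(d^{-1/2})$ times the Euclidean metric. By the inequalities of Dudley and Borell (Adler and Taylor, 2007), their suprema are $O(\sqrt{\log d})$ with probability $1-o(1)$. For large $d$ this event has the stated properties.

Fix $t>0$ and $s$. Put $t'=4d^2t$, $\mu'=\mu+1/t'$, $s'=s/t'$ and $\Lambda=\mu'J+s'I$. With $\bar u=2d\,u-d\mathbf 1$, we have
\[
JT(u)=t'\Lambda u+\text{const}+2dt\,\nabla g(\bar u),\qquad J\,DT(u)=t'\big(\Lambda+\nabla^2g(\bar u)\big).
\]
The gradient and Hessian of $g$ at a point are independent, and their laws do not depend on the point. In particular, $\int_{\R^d}\Pr[T(u)\in Q]\,du=\vol Q/|\det t'\Lambda|$. By the area formula, the mean number of solutions of \eqref{eq:T} in $\R^d$, over $g$ and $w$, equals
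\begin{equation}\label{eq:KR}
\E|\det(\Lambda+\nabla^2g)|\,/\,|\det\Lambda| .
\end{equation}
Since $|s'|\le\mu'/(16d)$, the denominator is at least $(\mu')^d/2$.

The Hessian has the law of $G+\xi I$, where $G$ is as in Fact~\ref{fact:dual} below with $v=1/d$, and $\xi$ is an independent centered Gaussian of variance $1/d$. With $\alpha$ as in that fact, $\xi+\mathrm i\alpha$ has the same moments as a real centered Gaussian of variance $1/(2d)$. So, for a centered Gaussian vector $Z\in\R^6$ with covariance $I/(2d)$,
\[
\E\det(\Lambda+\nabla^2g)^2=\E\prod_j\|\Lambda_{jj}e_1+Z\|^2
\le\E\big(\mu'^2+\|Z+s'e_1\|^2\big)^d
\le e\,\mu'^{2d}\,\E\big(1+\|Z\|^2/\mu^2\big)^d .
\]
The first inequality pairs the entries $s'\pm\mu'$ and applies the arithmetic-geometric mean inequality. The second uses $\|Z+s'e_1\|^2\le(1+\frac1d)\|Z\|^2+(1+d)s'^2$, $(1+d)s'^2\le\mu'^2/d$ and $\mu'\ge\mu$.

For all $a\ge0$ we have $1+a/\mu^2\le e^{2\Sigma(\mu)+a}$, and $\|Z\|^2$ has density $\frac12d^3a^2e^{-da}$. Applying this bound to $d-1$ of the $d$ factors gives
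\[
\E(1+\|Z\|^2/\mu^2)^d\le d^3(1+3/\mu^2)e^{2d\Sigma(\mu)}.
\]
The claim follows from \eqref{eq:KR} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Useful Definitions and Facts}

\begin{definition}[Freudenthal triangulation]
Let $1/h$ be a positive integer. The triangulation of $\R^d\times[0,1]$ with mesh $h$ consists of the simplices in this slab with vertices $p_0\in h\mathbb Z^{d+1}$ and $p_j=p_{j-1}+he_{\pi(j)}$, $1\le j\le d+1$, where $\pi$ is a permutation.
\end{definition}

Each simplex $\sigma$ has diameter $h\sqrt{d+1}$ and has one edge in each coordinate direction. Its heights are at least $h/\sqrt2$, so each of its $d+2$ facets $\omega$ satisfies
\begin{equation}\label{eq:facetvol}
\vol_d\omega\le\frac{\sqrt2\,(d+1)}h\vol_{d+1}\sigma .
\end{equation}

\begin{fact}[Markov and Bernstein inequalities; see Borwein and Erd\'elyi, 1995]\label{fact:poly}
Let $p$ be a real polynomial of degree at most $d$, and let $m=\max_{[-\theta,\theta]}|p|$. Then $|p'|\le d^2m/\theta$ on $[-\theta,\theta]$. Moreover, $|p(\mathrm i\theta a)|\le(a+\sqrt{1+a^2})^dm\le e^{da}m$ for all $a\ge0$.
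\end{fact}

The next fact is the duality between the Gaussian orthogonal and symplectic ensembles, for two determinants. It is used only in Proposition~\ref{prop:random}.

\begin{fact}[Br\'ezin and Hikami, 2001; Desrosiers, 2009]\label{fact:dual}
Let $G$ be a symmetric matrix whose entries on and above the diagonal are independent centered Gaussians, with variance $2v$ on the diagonal and $v$ above it. Let $(\alpha,\beta)\in\R\times\R^5$ have independent centered Gaussian coordinates of variance $v/2$. For every real diagonal matrix $\Lambda$,
\[
\E\det(\Lambda+G)^2=\E\prod_j\big((\Lambda_{jj}+\mathrm i\alpha)^2+\|\beta\|^2\big).
\]
\end{fact}

\section{Proximal Path Following for Problems with Small Multiplicity}\label{sec:main}

Fix $\tau,\theta,Q$ as in Definition~\ref{def:N}, and set
\[
K=1+\tau M,\qquad \eta=\frac{\theta}{2d^{3/2}},\qquad h=\Big\lceil\frac{5K^2(d+1)}\eta\Big\rceil^{-1}.
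\]
The method raises the step size from $0$ to $\tau$ along the homotopy
\[
H(z,\lambda)=z+\lambda\tau F(\Pi z),\qquad (z,\lambda)\in\R^d\times[0,1].
\]
It needs $F$ only on the grid $U\cap h\mathbb Z^d$, and only approximately. Let $\widetilde F$ be any fixed table of values on this grid with $\|\widetilde F-F\|\le h^2$. Let $\widehat H$ be the map that is affine on each simplex of the triangulation and equals $z+\lambda\tau\widetilde F(\Pi z)$ at each vertex $(z,\lambda)$.

Let $Q'$ be the cube $Q$ shrunk about its center by the factor $1-\frac1{2d}$. Then $\vol Q'\ge\frac12\vol Q$, and every point within distance $2\theta$ of $Q'$ lies in $Q$.

\begin{center}
\fbox{\parbox{0.9\linewidth}{
\textsc{Path}$(\tau,\theta,Q)$
\begin{enumerate}
\item Draw $w$ uniformly from $Q'$.
\item Starting at $(w,0)$, follow the polygonal path $\{\widehat H=w\}$ from simplex to simplex until it reaches a point $(z,1)$.
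\item Return $z$ and $u=\Pi z$.
\end{enumerate}}}
\end{center}

Entering a simplex is called a \emph{pivot}. It brings in one new vertex, so it costs one evaluation of $F$ and $O(d^3)$ arithmetic operations. Note that $\lambda$ need not increase monotonically along the path, and that the imbalance $s$ appears only in the analysis.

Call a facet $\omega$ a \emph{door} if $w\in\widehat H(\omega)$. The first lemma is the classical argument for termination.

\begin{lemma}\label{lem:path}
With probability one, \textsc{Path} terminates, and its number of pivots is at most the number of doors.
\end{lemma}
\begin{proof}
Almost surely, $w$ avoids the images of all faces of dimension less than $d$, and of all simplices on which $D\widehat H$ has rank less than $d$. In each simplex, $\{\widehat H=w\}$ is then either empty or a segment joining the relative interiors of two facets. So each simplex has zero or two doors. A door belongs to two simplices unless it lies in $\{\lambda=0\}$ or $\{\lambda=1\}$.

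Since $\widehat H(z,0)=z$, exactly one door lies in $\{\lambda=0\}$. The walk that starts at this door never repeats a simplex. It stays in a bounded region, because $\|\widehat H(z,\lambda)-z\|\le\tau(M+h^2)$. Hence it ends at a door in $\{\lambda=1\}$.
\end{proof}

Next we record the accuracy of the interpolation.

\begin{lemma}\label{lem:interp}
Let $\sigma$ be a simplex and $p,p'\in\sigma$. Then $\|H(p)-\widehat H(p')\|\le\eta$. If $p$ is interior to $\sigma$, the derivative of $\widehat H$ on $\sigma$ has the form $[\,D_zH(p)+E,\ g\,]$, with $\|E\|\le\eta/K$ and $\|g\|\le K$.
\end{lemma}
\begin{proof}
Since $1/h$ is an integer, $\Pi$ is affine on $\sigma$, and its derivative there is a coordinate projection $P$. Thus $DH=[I+\lambda\tau DF(\Pi z)P,\ \tau F(\Pi z)]$ on $\sigma$. By \eqref{eq:A}, this matrix has norm at most $2K$ and is $3K$-Lipschitz on $\sigma$. As $\widehat H(p')$ is a convex combination of the values at the vertices,
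\[
\|H(p)-\widehat H(p')\|\le2Kh\sqrt{d+1}+\tau h^2\le\eta.
\]
Each column of $D\widehat H$ is a difference quotient along an edge of length $h$. Each of the first $d$ columns therefore differs from the corresponding column of $DH(p)$ by at most $3Kh\sqrt{d+1}+2\tau h$. This gives $\|E\|\le5K(d+1)h\le\eta/K$. The last column is a value of $\tau\widetilde F$, so its norm is at most $\tau M+\tau h^2\le K$.
\end{proof}

The probability that a facet is a door is governed by the $d\times d$ minors of the $d\times(d+1)$ matrix $D\widehat H$. The number of stationary points is governed by just one minor, $\det D_zH$. The other minors can be far larger than this one, and that is how a path can be very long while $\lambda$ hardly changes. The next lemma shows that averaging over the imbalance removes this gap, up to a polynomial factor. It is the step that uses the symmetry of the Hessian.

\begin{lemma}\label{lem:det}
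Let $B$ be a real symmetric matrix of size at most $d$, with singular values $b_j$. If $s$ is uniform on $[-\theta,\theta]$, then
\[
\prod_j(b_j+2\eta)\le18d^2\,\E_s|\det(B+sI)| .
\]
\end{lemma}
\begin{proof}
Let $p(s)=\det(B+sI)$ and $m=\max_{[-\theta,\theta]}|p|$. By Young's inequality and the choice of $\eta$,
\[
(b_j+2\eta)^2\le(1+\tfrac1d)(b_j^2+4d\eta^2)=(1+\tfrac1d)(b_j^2+\theta^2/d^2).
\]
The eigenvalues of $B$ are real, with absolute values $b_j$. Hence $\prod_j(b_j^2+\theta^2/d^2)=|p(\mathrm i\theta/d)|^2$, and Bernstein's inequality gives
\[
\prod_j(b_j+2\eta)\le e^{1/2}|p(\mathrm i\theta/d)|\le e^{3/2}m .
\]
Choose $s_0\in[-\theta,\theta]$ with $|p(s_0)|=m$. By Markov's inequality, $|p(s)|\ge m(1-d^2|s-s_0|/\theta)$ on $[-\theta,\theta]$. Integrating over an interval of length $\theta/d^2$ with endpoint $s_0$ yields $\E_s|p(s)|\ge m/(4d^2)$. Finally, $4e^{3/2}<18$.
\end{proof}

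We can now bound the image of a facet in terms of the integrand of \eqref{eq:area}.

\begin{lemma}\label{lem:facet}
Let $\omega$ be a facet of a simplex $\sigma$, and let $(z,\lambda)$ be any interior point of $\sigma$. Then
\[
\vol_d\widehat H(\omega)\le\frac{72d^2K^2}\eta\,\vol_d\omega\cdot\E_s|\det D\Phi_{\lambda\tau,s}(z)| .
\]
\end{lemma}
\begin{proof}
Put $t=\lambda\tau$ and $X=tDF(\Pi z)$. Let $S=\{i:0<z_i<1\}$, and let $P$ be the projection onto the coordinates in $S$. Then
\[
D_zH=I+XP=CV,\qquad\text{where}\quad C=I+PXP,\quad V=I+(I-P)XP .
\]
We have $\det V=1$ and $V^{-1}=I-(I-P)XP$, so $\|V^{-1}\|\le K$. By Lemma~\ref{lem:interp},
\[
D\widehat H=[\,C',\ g\,]\,\diag(V,1),\qquad C'=C+EV^{-1},\qquad\|C'-C\|\le\eta .
\]
A linear map multiplies $d$-dimensional volumes by at most the product of its $d$ largest singular values. For $\diag(V,1)$, which has size $d+1$ and determinant one, this product is the norm of the inverse. It is therefore at most $K$. For $[C',g]$, the square of the product is
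\[
\det(C'C'^\top+gg^\top)\le\det(C'C'^\top+\eta^2I+gg^\top)\le\Big(1+\frac{K^2}{\eta^2}\Big)\det(C'C'^\top+\eta^2I).
\]
Let $b_j$ be the singular values of $C$. Those of $C'$ are at most $b_j+\eta$, by Weyl's inequality. Combining these bounds,
\[
\vol_d\widehat H(\omega)\le\frac{2K^2}\eta\prod_{j=1}^d(b_j+2\eta)\cdot\vol_d\omega .
\]
The matrix $C$ is block diagonal. The block outside $S$ is the identity, and it contributes at most $(1+2\eta)^d\le2$ to the product. The other block is $J_{SS}B$, where $B=(J+t\nabla^2f(\Pi z))_{SS}$ is symmetric. This block has the same singular values as $B$. By \eqref{eq:block}, $|\det(B+sI)|=|\det D\Phi_{t,s}(z)|$. Lemma~\ref{lem:det} completes the proof.
\end{proof}

Summing over all facets gives the main result.

\begin{theorem}\label{thm:main}
Let $f$ be any objective that satisfies \eqref{eq:A}.
\begin{itemize}
\item[(i)] With probability one, \textsc{Path}$(\tau,\theta,Q)$ returns $z$ and $u$ such that $v=F(u)+(z-u)/\tau$ satisfies $v\in F(u)+\cN(u)$ and $u+\tau v\in Q$. The expected number of gradient evaluations is
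\[
O\big(d^8K^4\theta^{-2}\,N(\tau,\theta,Q)\big).
\]
\item[(ii)] With $\tau=\sqrt d/\epsilon$, $\theta=1/(16d)$ and $Q=[\frac14,\frac34]^d$, the output $u$ is $\epsilon$-stationary. The expected number of gradient evaluations is
\[
O\Big(\frac{d^{12}M^4}{\epsilon^4}\,N_\epsilon\Big).
\]
\end{itemize}
Each evaluation is accompanied by $O(d^3)$ arithmetic operations, and all implied constants are absolute.
\end{theorem}
\begin{proof}
We have $z-u\in\cN(u)$ and $u+\tau v=H(z,1)$. By Lemma~\ref{lem:interp}, this point is within $\eta$ of $\widehat H(z,1)=w\in Q'$, so it lies in $Q$.

Call a simplex \emph{live} if its image under $\widehat H$ meets $Q'$. This property does not depend on $w$, and only live simplices can have doors. Let $(z,\lambda)$ be a point of a live simplex. By Lemma~\ref{lem:interp}, $H(z,\lambda)$ is within $\eta\le\theta$ of $Q'$. Each coordinate of $\Phi_{\lambda\tau,s}(z)-H(z,\lambda)=sJ\Pi z$ is at most $\theta$ in absolute value. The margin between $Q'$ and $Q$ in each coordinate is $r/(2d)\ge2\theta$. Hence
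\begin{equation}\label{eq:live}
\Phi_{\lambda\tau,s}(z)\in Q\qquad\text{for all }|s|\le\theta .
\end{equation}
A facet $\omega$ is a door with probability at most $\vol_d\widehat H(\omega)/\vol Q'$. Average Lemma~\ref{lem:facet} over $(z,\lambda)\in\sigma$ and use \eqref{eq:facetvol}. The expected number of doors is then at most
\[
\frac{\sqrt2(d+1)(d+2)}h\cdot\frac{72d^2K^2}\eta\cdot\frac2{\vol Q}
\sum_{\sigma\text{ live}}\int_\sigma\E_s|\det D\Phi_{\lambda\tau,s}(z)|\,dz\,d\lambda .
\]
By \eqref{eq:live} and \eqref{eq:area}, the sum is at most $N(\tau,\theta,Q)\vol Q$. The remaining factor is
\[
O\big(d^4K^2/(h\eta)\big)=O(d^5K^4/\eta^2)=O(d^8K^4/\theta^2).
\]
Part (i) now follows from Lemma~\ref{lem:path}.

For Part (ii), both $u$ and $u+\tau v$ lie in $U$, so $\|v\|\le\sqrt d/\tau=\epsilon$. Also, $K\le2\sqrt dM/\epsilon$.
\end{proof}

\begin{remark}
The method does not use the value of $N_\epsilon$. It runs in expected time $\poly(d,M,1/\epsilon)$ on the classes of Propositions~\ref{prop:low} and~\ref{prop:quad}, for fixed $k$ and $m$. On the random objective $f^\mu$, it finds a point with gradient norm at most $\epsilon$ in time $\poly(d,1/\epsilon)\,e^{d\Sigma(\mu)}$, with probability $1-o(1)$. This is polynomial for all $\mu\ge1$.
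\end{remark}

\begin{remark}
If the proximal subproblems have unique stationary points, then $N_\epsilon=1$. In this case a purely qualitative property implies a polynomial running time, with no assumed modulus of monotonicity or invertibility.
\end{remark}

\begin{remark}
Small multiplicity is sufficient for tractability but not necessary. For instance, nonconvex minimization is handled by gradient descent however large $N_\epsilon$ is. We have not tried to optimize the exponents in Theorem~\ref{thm:main}.
\end{remark}

\section{Extensions: Weak MVI Solutions, General Operators and Stochastic Setups}

\paragraph{Weak MVI solutions.}
Theorem~\ref{thm:main}(ii) counts stationary points for step sizes up to $\sqrt d/\epsilon$. A weak \textsc{mvi} solution allows us to stop at a step size that does not depend on $\epsilon$. In the constrained setting, this is a point $u^*\in U$ such that
\begin{equation}\label{eq:wmvi}
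\langle v,u-u^*\rangle\ge-\tfrac\rho2\|v\|^2\qquad\text{for all }u\in U,\ v\in F(u)+\cN(u).
\end{equation}
We use a relaxed inexact proximal point iteration, as do Alacaoglu et al.\ (2024), with \textsc{Path} as the inner solver.

\begin{theorem}\label{thm:wmvi}
Assume \eqref{eq:A} and \eqref{eq:wmvi}, with any $\rho\ge0$. Let $\tau>\rho/2$, $a=(\tau-\rho/2)/2$, $r=\min\{\frac12,a\epsilon/\sqrt d\}$ and $0<\theta\le r/(4d)$. Suppose that $N(\tau,\theta,c+[-r,r]^d)\le\bar N$ whenever $\|c-u^*\|\le\sqrt d$. Then an $\epsilon$-stationary point can be found with
\[
O\Big(\Big(1+\frac d{a^2\epsilon^2}\Big)d^8K^4\theta^{-2}\bar N\Big)
\]
gradient evaluations in expectation.
\end{theorem}
\begin{proof}
Start from any $c_0\in U$. Given $c_j$, run \textsc{Path} with $Q=c_j+[-r,r]^d$ and compute $u_j,v_j$ as in Theorem~\ref{thm:main}(i). Stop if $\|v_j\|\le\epsilon$, and otherwise set $c_{j+1}=c_j-av_j$.

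In the second case, $\|u_j+\tau v_j-c_j\|\le a\epsilon\le a\|v_j\|$. By \eqref{eq:wmvi},
\[
\langle v_j,c_j-u^*\rangle=\langle v_j,u_j-u^*\rangle+\langle v_j,c_j-u_j\rangle\ge(\tau-\tfrac\rho2-a)\|v_j\|^2=a\|v_j\|^2 .
\]
It follows that $\|c_{j+1}-u^*\|^2\le\|c_j-u^*\|^2-a^2\epsilon^2$. So all centers stay within $\sqrt d$ of $u^*$, and there are at most $1+d/(a\epsilon)^2$ calls.
\end{proof}

\begin{remark}
Suppose that $F$ is $L$-Lipschitz and $\rho<2/L$. We can then take $\rho/2<\tau<1/L$ and $\theta<1-\tau L$, which gives $\bar N=1$. In that range the methods of Table~\ref{tab} are faster and need less smoothness. Theorem~\ref{thm:wmvi} continues to apply beyond it, where the subproblems may have many solutions.
\end{remark}

\paragraph{General operators.}
Now let $F:U\to\R^d$ be any operator that satisfies \eqref{eq:A}, such as the gradient field of a game with many players. There is no symmetric Hessian, so we use a richer perturbation. In \eqref{eq:prox} and in $\Phi_{t,s}$, replace $sJ$ by a matrix $A$ drawn uniformly from the sphere of radius $\theta/\sqrt d$ in the Frobenius norm. Denote the resulting multiplicities by $N^{\rm op}$ and $N^{\rm op}_\epsilon$.

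\begin{theorem}\label{thm:op}
With $\eta=\theta/(11d^{5/2})$, Theorem~\ref{thm:main} holds for every operator that satisfies \eqref{eq:A}, with $N^{\rm op}$ in place of $N$.
\end{theorem}
\begin{proof}
We first prove a substitute for Lemma~\ref{lem:det}. For any real matrix $C$ indexed by $S$, with singular values $b_j$,
\begin{equation}\label{eq:opdet}
\prod_j(b_j+2\eta)\le e\,\E|\det(C+A_{SS})| .
\end{equation}
The law of $A_{SS}$ is invariant under orthogonal multiplication on either side, so we may assume $C=\diag(b_j)$. Given the absolute values of the entries of $A$, their signs are independent and uniform. The average of the determinant over the off-diagonal signs is $\prod_j(b_j+A_{jj})$. Two applications of Jensen's inequality give
\[
\E|\det(C+A_{SS})|\ge\E\prod_j|b_j+A_{jj}|=\E\prod_j\max\{b_j,|A_{jj}|\}\ge\exp\sum_j\E\log\max\{b_j,|A_{jj}|\}.
\]
If $b_j\ge2\eta d$, the $j$th summand is at least $\log(b_j+2\eta)-1/d$. Otherwise, write $A_{jj}=\theta\gamma_1/(\sqrt d\|\gamma\|)$ in law, where $\gamma\in\R^{d^2}$ is a standard Gaussian vector. Since $\E\log|\gamma_1|>-1$ and $\E\log\|\gamma\|\le\log d$, the summand is at least
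\[
\log\frac{\theta}{ed^{3/2}}\ge\log(4\eta d)\ge\log(b_j+2\eta).
\]
This proves \eqref{eq:opdet}.

Lemmas~\ref{lem:path} and~\ref{lem:interp} are unchanged. By \eqref{eq:opdet}, Lemma~\ref{lem:facet} holds with $4e$ in place of $72d^2$. Property \eqref{eq:live} persists because $\|A\Pi z\|\le\theta$. The proof of Theorem~\ref{thm:main} now bounds the expected number of doors by $O(d^2K^2/(h\eta))N^{\rm op}=O(d^8K^4\theta^{-2})N^{\rm op}$.
\end{proof}

For this class, the linear dependence on the multiplicity is optimal. We derive this from a lower bound of Chen and Teng (2007), a randomized counterpart of the bound of Hirsch et al.\ (1989).

\begin{fact}[Chen and Teng, 2007]\label{fact:CT}
Fix $d\ge2$ and let $\Gamma=\{0,\dots,n\}^d$. Consider maps $\psi:\Gamma\to\{0,\pm e_1,\dots,\pm e_d\}$ such that $p+\psi(p)\in\Gamma$ for all $p$, and $\|\psi(p)-\psi(p')\|_\infty\le1$ whenever $\|p-p'\|_\infty\le1$. Every such map has a zero. Any randomized algorithm that finds one needs $\Omega(n^{d-1})$ queries in expectation in the worst case.
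\end{fact}

\begin{theorem}\label{thm:lower}
Let $0\le\kappa<1$ and $b>0$. No randomized algorithm finds an $\epsilon$-stationary point of every operator satisfying \eqref{eq:A} with $O((dM/\epsilon)^b(N^{\rm op}_\epsilon)^\kappa)$ evaluations in expectation.
\end{theorem}
\begin{proof}
Fix an integer $d>(2b+1)/(1-\kappa)$; constants below may depend on $d$. Let $\chi\ge0$ be a smooth function that vanishes outside $(-1,1)$ and satisfies $\chi(a)+\chi(a-1)=1$ on $[0,1]$. For $\psi$ as in Fact~\ref{fact:CT}, define
\[
F(u)=-\sum_{p\in\Gamma}\psi(p)\prod_{i=1}^d\chi(nu_i-p_i).
\]
This operator is confining, and $2^d$ queries to $\psi$ suffice to evaluate it. The vector $-F(u)$ is a convex combination of the values of $\psi$ on one grid cell, and no two of these values are opposite unit vectors. Unless one of them is zero, $\|F(u)\|_1=1$. For $\epsilon=1/(2\sqrt d)$, an $\epsilon$-stationary point therefore locates a zero of $\psi$.

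We have $\|F\|\le1$, $\|DF\|=O(n)$ and $M=O(n^2)$. The integrand in \eqref{eq:area} is $O(n^d)$, and it is supported in a bounded set that does not depend on $n$. Thus $N^{\rm op}_\epsilon=O(n^d)$. The assumed algorithm would use $O(n^{2b+\kappa d})=o(n^{d-1})$ queries, contradicting Fact~\ref{fact:CT}.
\end{proof}

\paragraph{Stochastic oracle access.}
Suppose that each query returns an independent, unbiased estimate of $F(u)$ with mean squared error at most $\bar\sigma^2$. By the median-of-means technique (Nemirovski and Yudin, 1983), $O((1+\bar\sigma^2h^{-4})\log(1/\delta))$ queries yield an estimate that is within $h^2$ of $F(u)$ with probability at least $1-\delta$.

\begin{theorem}\label{thm:stoch}
Let $h$ be the mesh used in Theorem~\ref{thm:main}(ii), and let $m\ge2$ be a known integer that is at least the bound on the number of evaluations given there. With $O(m(1+\bar\sigma^2h^{-4})\log m)$ stochastic queries, one can find an $\epsilon$-stationary point with probability at least $4/5$.
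\end{theorem}
\begin{proof}
Run \textsc{Path} for at most $10m$ pivots. The first time a grid point is needed, estimate $F$ there with $\delta=1/(100m)$, and store the estimate.

For the analysis, draw the estimates for all grid points in advance, independently of $w$. Let $\widetilde F$ be the table obtained by replacing each estimate whose error exceeds $h^2$ with the true value. Theorem~\ref{thm:main} applies conditionally on $\widetilde F$. By Markov's inequality, the run on $\widetilde F$ takes more than $10m$ pivots with probability at most $1/10$.

The actual run agrees with this run until it reads a replaced entry. Each newly read entry is independent of the past, so this happens with probability at most $10m\delta=1/10$.
\end{proof}

\section{Discussion}

We have bounded the cost of smooth min-max optimization by a polynomial times the average number of stationary points of the proximal subproblems. The bound holds for every objective with a Lipschitz Hessian. It yields polynomial running times for several classes that are defined without any Minty-type inequality, and it extends the weak \textsc{mvi} theory to every value of $\rho$ at the price of this count.

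Three questions remain.\begin{itemize}
\item Our lower bound is for general operators, and we have not shown that linear dependence on $N$ is necessary for min-max problems themselves.
\item The analysis compares finite differences with Hessians. We do not know whether a similar theorem holds when only the gradient is Lipschitz.
\item The polynomial factor is large. It would be valuable to find a method whose cost per stationary point is close to that of extragradient on convex-concave problems.
\end{itemize}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

R.~Adler and J.~Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

A.~Alacaoglu, D.~Kim, and S.~Wright. Revisiting inexact fixed-point iterations for min-max problems: Stochasticity and structured nonconvexity. arXiv:2402.05071, 2024.

E.~Allgower and K.~Georg. \emph{Numerical Continuation Methods}. Springer, 1990.

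I.~Anagnostides, G.~Farina, T.~Sandholm, and B.~H.~Zhang. A polynomial-time algorithm for variational inequalities under the Minty condition. Preprint, 2025.

I.~Anagnostides, I.~Panageas, and J.~Yan. On the role of geometry in solving variational inequalities. arXiv:2611.04151, 2026.

C.~Beltr\'an and L.~M.~Pardo. Fast linear homotopy to find approximate zeros of polynomial systems. \emph{Found.\ Comput.\ Math.}, 11, 2011.

M.~Bernasconi, M.~Castiglioni, A.~Celli, and A.~Hollender. Min-max optimization requires exponentially many queries. arXiv:2605.13806, 2026.

P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

E.~Br\'ezin and S.~Hikami. Characteristic polynomials of real symmetric random matrices. \emph{Comm.\ Math.\ Phys.}, 223, 2001.

X.~Chen and S.-H.~Teng. Paths beyond local search: A tight bound for randomized fixed-point computation. In \emph{FOCS}, 2007.

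S.-N.~Chow, J.~Mallet-Paret, and J.~Yorke. Finding zeroes of maps: Homotopy methods that are constructive with probability one. \emph{Math.\ Comp.}, 32, 1978.

C.~Daskalakis, S.~Skoulakis, and M.~Zampetakis. The complexity of constrained min-max optimization. In \emph{STOC}, 2021.

C.~Daskalakis, N.~Golowich, S.~Skoulakis, and M.~Zampetakis. STay-ON-the-Ridge: Guaranteed convergence to local minimax equilibrium in nonconvex-nonconcave games. In \emph{COLT}, 2023.

P.~Desrosiers. Duality in random matrix ensembles for all $\beta$. \emph{Nucl.\ Phys.\ B}, 817, 2009.

J.~Diakonikolas, C.~Daskalakis, and M.~I.~Jordan. Efficient methods for structured nonconvex-nonconcave min-max optimization. In \emph{AISTATS}, 2021.

B.~C.~Eaves and R.~Saigal. Homotopies for computation of fixed points on unbounded regions. \emph{Math.\ Program.}, 3, 1972.

L.~Evans and R.~Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

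Y.~Fyodorov and B.~Khoruzhenko. Nonlinear analogue of the May--Wigner instability transition. \emph{PNAS}, 113, 2016.

M.~Hirsch, C.~Papadimitriou, and S.~Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J.\ Complexity}, 5, 1989.

Y.-P.~Hsieh, P.~Mertikopoulos, and V.~Cevher. The limits of min-max optimization algorithms: Convergence to spurious non-critical sets. In \emph{ICML}, 2021.

B.~Huang and M.~Sellke. Strong topological trivialization of multi-species spherical spin glasses. Preprint, 2023.

O.~Merrill. \emph{Applications and Extensions of an Algorithm that Computes Fixed Points of Certain Upper Semi-Continuous Point to Set Mappings}. PhD thesis, University of Michigan, 1972.

A.~Nemirovski and D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

T.~Pethick, P.~Latafat, P.~Patrinos, O.~Fercoq, and V.~Cevher. Escaping limit cycles: Global convergence for constrained nonconvex-nonconcave minimax problems. In \emph{ICLR}, 2022.

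J.~Renegar. Rudiments of an average case complexity theory for piecewise-linear path following algorithms. \emph{Math.\ Program.}, 40, 1988.

S.~Robinson. Normal maps induced by linear transformations. \emph{Math.\ Oper.\ Res.}, 17, 1992.

H.~Scarf. The approximation of fixed points of a continuous mapping. \emph{SIAM J.\ Appl.\ Math.}, 15, 1967.

M.~Shub and S.~Smale. Complexity of Bezout's theorem V: Polynomial time. \emph{Theoret.\ Comput.\ Sci.}, 133, 1994.

D.~Spielman and S.-H.~Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{J.\ ACM}, 51, 2004.

A.~Vyas and B.~Bullins. Beyond first-order methods for $\ell_p$-structured non-monotone variational inequalities. arXiv:2603.13491, 2026.

\endgroup
\end{document}
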